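# The Exact Cost of Content-Dependent Data Distortion in Neyman-Pearson Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Texts collected from online platforms have often been filtered before an analyst sees them. Xia, Zhao, Wu and Tong showed that the Neyman-Pearson (NP) oracle classifier survives such filtering when the filter ignores content within each class. We allow the survival rate of a text to depend on its features in an unknown way, varying by a factor of at most $\Gamma_0$ in class 0 and $\Gamma_1$ in class 1. For every level $\alpha$ and all $\Gamma_0,\Gamma_1$, with no assumption on the feature distributions, we determine exactly how much of the pre-distortion oracle's power can be guaranteed while type I error stays below $\alpha$. An explicit randomized classifier attains the guarantee, and the invariance theorem is the case $\Gamma_0=\Gamma_1=1$. We also find the exact minimax excess type II error. For classes of VC dimension $d$, the guarantee is learnable from $n$ distorted observations per class at the rate $\sqrt{d/n}$, which cannot be improved in general.

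## 1 Introduction

A researcher who monitors social unrest through social media sees only the posts that a censor has left in place. Overlooking a relevant post (a type I error) usually costs more than retaining an irrelevant one (a type II error). This suggests the NP paradigm, which minimizes type II error subject to a bound $\alpha$ on type I error (Cannon et al., 2002; Rigollet and Tong, 2011).

Xia et al. (2021) gave a second reason to use it. Their Theorem 2 says that if distortion changes only the class proportions, then the NP oracle does not change, so the distortion rates need not be estimated. The hypothesis fits a censor who deletes relevant posts at random. However, censors read what they delete, and posts with the potential to mobilize are removed more often than others (King et al., 2013).

Suppose, then, that one post about a strike may be twice as likely to survive as another, and that nobody knows which posts are favored. How close can the researcher come to the oracle of the uncensored population?

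We answer this question exactly. Theorem 1 gives an explicit curve $G$ and a classifier, built from the post-distortion population alone, whose type I error is at most $\alpha$ and whose power is at least $G(\text{oracle power})$. No method can raise this curve at any point where it is at least the trivial power $\alpha$. Theorem 2 gives the minimax excess type II error. Theorems 3 and 4 give the rate at which these limits are reached from finite samples.

Several papers have relaxed the hypothesis of Xia et al. in other directions. Their own Appendix C, Scott (2019), and Kalan and Kpotufe (2024a) give conditions under which two populations share an optimal classifier. These conditions cannot be checked from distorted data. Kalan et al. (2025) allow both class distributions to shift, but use samples from the target population. Givens et al. (2023) treat feature-dependent missingness whose mechanism is known or can be queried. Yao et al. (2023) and Zhang et al. (2026) treat label noise. Our setting has no undistorted data, no knowledge of the mechanism beyond $\Gamma_0$ and $\Gamma_1$, and in general no shared oracle.

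Bounded selection is a standard sensitivity model (Rosenbaum, 1987; Aronow and Lee, 2013). Versions of it are used for conformal calibration by Jin et al. (2023), for worst-case risk by Sahoo et al. (2022), and for policy learning, including minimax regret, by Lei et al. (2023). Robust testing (Huber, 1965; Huber and Strassen, 1973) maximizes the smallest power over a neighborhood. We instead compare a classifier with the oracle of each population in the neighborhood. To our knowledge, the sharp form of this comparison is new.

Two ingredients have precedents. First, randomization is known to help under partial identification (Manski, 2007) and adversarial noise (Blanc, 2026). Blanc's learners, like ours, apply a fixed link function to a mixture of hypotheses and are analyzed through a pointwise inequality. Second, our classifier maximizes a logarithmic utility. The first-order condition we use is the one behind log-optimal portfolios (Bell and Cover, 1980), and the maximizer has the form of the utility-optimal tests of Koning (2024).

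## 2 Classification and Content-Dependent Distortion

Let $P_0$ and $P_1$ be the pre-distortion laws of $X|(Y=0)$ and $X|(Y=1)$ on any measurable space $\mathcal X$. Write $P\phi=\int\phi\,dP$. A *classifier* is a measurable map $\phi:\mathcal X\to[0,1]$, giving the probability of predicting class 1. It is *deterministic* if its values lie in $\{0,1\}$. Its type I error is $R_0(\phi)=P_0\phi$, its type II error is $R_1(\phi)=1-P_1\phi$, and its *power* is $P_1\phi$.

Fix $\alpha\in(0,1)$. The NP oracle $\phi^*_\alpha$ maximizes power subject to $R_0\le\alpha$. We call $b^*=P_1\phi^*_\alpha$ the *oracle power*, and $b^*-P_1\phi$ the *excess type II error* of $\phi$.

### 2.1 Distortion Scheme

Deletion and injection multiply the number of class $y$ texts with features $x$ by a factor $1-\beta_y(x)>0$. The post-distortion laws are therefore $Q_y(dx)\propto(1-\beta_y(x))P_y(dx)$. A *$(\Gamma_0,\Gamma_1)$-scheme* is one for which

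$$\sup_x\,(1-\beta_y(x))\le\Gamma_y\inf_x\,(1-\beta_y(x)),\qquad y=0,1,$$

where $1\le\Gamma_y<\infty$. The overall distortion rates remain unknown and unrestricted. Constant $\beta_0$ and $\beta_1$, as in Xia et al., correspond to $\Gamma_0=\Gamma_1=1$.

Given $(Q_0,Q_1)$, the *compatible* pre-distortion populations are the pairs with $P_y\in\mathcal B_{\Gamma_y}(Q_y)$, where

$$\mathcal B_\Gamma(Q)=\{P:\ dP\propto w\,dQ\text{ for some measurable }w:\mathcal X\to[1,\Gamma]\}.$$

Every such pair can arise by deletion alone. A classifier is *valid* if $P_0\phi\le\alpha$ for every compatible $P_0$.

Define

$$g_y(s)=\frac{\Gamma_y s}{1+(\Gamma_y-1)s},\qquad s\in[0,1].$$

This increasing concave map multiplies odds by $\Gamma_y$. Reweighting by $w$ changes the ratio $Q_y\phi/Q_y(1-\phi)$ by a factor of at most $\Gamma_y$ in either direction. Hence, for all classifiers and all compatible populations,

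$$P_y\phi\le g_y(Q_y\phi)\quad\text{and}\quad Q_y\phi\le g_y(P_y\phi).\tag{1}$$

### 2.2 The Post-Distortion Oracle

If $\Gamma_0>1$, the NP oracle of $(Q_0,Q_1)$ need not be valid. If $\Gamma_0=1$ it is valid, and its loss is as follows.

**Proposition 1.** *Let $\Gamma_0=1$ and $\alpha\le1/2$. The worst-case excess type II error of the post-distortion NP oracle is $(\Gamma_1-1)/(\Gamma_1+1)$. No method that returns valid deterministic classifiers has a smaller worst case.*

The proof is in Appendix B. In particular, moving the threshold of a scoring function cannot improve this bound. The next section shows that a different classifier does.

## 3 Optimal NP Classification under Distortion

### 3.1 The Classifier and Its Guarantee

Put $a=g_0(\alpha)$. By (1), the oracle of every compatible population satisfies $Q_0\phi^*_\alpha\le a$. Our construction first competes with all classifiers that meet this relaxed constraint, and then restores validity.

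*Step 1.* Let $r$ be the ratio of the density of $Q_1$ to that of $Q_0$, with $r=\infty$ where the latter vanishes. If $\Gamma_1>1$, set

$$u(x)=\min\left\{1,\ \frac{(r(x)/\lambda-1)_+}{\Gamma_1-1}\right\},\tag{2}$$

with $\lambda>0$ chosen so that $Q_0u=a$. Such a $\lambda$ exists by continuity when $Q_0(r>0)>a$. Otherwise we take $u=\mathbf 1(r>0)$. If $\Gamma_1=1$, let $u$ be the NP oracle of $(Q_0,Q_1)$ at level $a$.

*Step 2.* Set $\phi^\dagger=\ell(u)$, where

$$\ell(s)=\alpha+\frac{\alpha}{a}\min\left\{s-a,\ \frac{s-a}{\Gamma_0}\right\}.\tag{3}$$

The function $\ell$ is concave and piecewise linear, with $\ell(0)=0$, $\ell(a)=\alpha$ and

$$\ell(1)=\kappa:=\alpha+(1-\alpha)/\Gamma_0^2.$$

For example, if $Q_0=\mathcal N(0,1)$ and $Q_1=\mathcal N(2,1)$, then $\phi^\dagger$ replaces the usual cutoff in $x$ by a ramp that climbs from $0$ to $\kappa$ over an interval of length $\frac12\log\Gamma_1$.

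The guarantee is described by the curve

$$G=\text{the greatest convex minorant of }\ell\circ g_1^{-1}\text{ on }[0,1].\tag{4}$$

**Theorem 1.** *Let $\alpha\in(0,1)$ and $\Gamma_0,\Gamma_1\ge1$.*

*(i) For every post-distortion population and every compatible $(P_0,P_1)$,*

$$R_0(\phi^\dagger)\le\alpha\qquad\text{and}\qquad 1-R_1(\phi^\dagger)\ge G(b^*).$$

*(ii) For every $b$ with $G(b)\ge\alpha$, there is a post-distortion population with the following property. Every valid classifier has power at most $G(b)$ under some compatible population whose oracle power is $b$.*

The proof is in Appendix A. The constant classifier $\phi\equiv\alpha$ is always valid and has power $\alpha$. Applying part (ii) also at the point where $G=\alpha$, we conclude that the best power that can be guaranteed whenever $b^*\ge b$ is exactly $\max\{\alpha,G(b)\}$. The classifier $\phi^\dagger$ does not need to know $b$.

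Three cases show what the theorem says.

* If $\Gamma_0=\Gamma_1=1$, then $G(b)=b$ and $\phi^\dagger$ is the post-distortion oracle. This is the invariance theorem of Xia et al. In every other case, $G(b)<b$ on $(0,1)$.
* If $\Gamma_1=1$, then $G(b)=\kappa b$.
* If $\Gamma_0=1$, then $G=g_1^{-1}$, and the guarantee reads

$$\frac{R_1(\phi^\dagger)}{1-R_1(\phi^\dagger)}\le\Gamma_1\,\frac{R_1(\phi^*_\alpha)}{1-R_1(\phi^*_\alpha)}.$$

### 3.2 Minimax Excess Type II Error

Define

$$\rho=\sup_{Q_0,Q_1}\ \inf_{\phi\text{ valid}}\ \sup_{(P_0,P_1)\text{ compatible}}\{R_1(\phi)-R_1(\phi^*_\alpha)\},$$

where the outer supremum ranges over populations on all feature spaces. Let $m=\{1+(\Gamma_0-1)\alpha\}/\Gamma_0^2$, which is the slope of $\ell$ on $[a,1]$.

**Theorem 2.** *For all $\alpha,\Gamma_0,\Gamma_1$,*

$$\rho=\max_{0\le b\le1}\big[b-\max\{\alpha,G(b)\}\big].$$

*This value is attained by $\theta\phi^\dagger+(1-\theta)\alpha$ for some $\theta\in[0,1]$ depending only on $(\alpha,\Gamma_0,\Gamma_1)$. If $\alpha\le1/(1+\Gamma_0\sqrt{\Gamma_1})$, one may take $\theta=1$, and*

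$$\rho=(1-\alpha)\left(1-\frac1{\Gamma_0^2}\right)+\frac{(\sqrt{m\Gamma_1}-1)_+^2}{\Gamma_1-1},\tag{5}$$

*where the last term is $0$ when $\Gamma_1=1$.*

Formula (5) has a phase transition. While $\Gamma_1\le1/m$, distortion of class 1 adds nothing to the worst-case loss already caused by distortion of class 0.

For $\Gamma_0=1$, formula (5) equals $(\sqrt{\Gamma_1}-1)/(\sqrt{\Gamma_1}+1)$. Compared with Proposition 1, randomization replaces $\Gamma_1$ by its square root. At $\Gamma_1=2$ and $\alpha=.05$, the worst-case excess falls from $.333$ to $.172$.

Neither parameter can be dropped from the procedure. A classifier that is valid for every $\Gamma_0$ satisfies $\phi\le\alpha$ $Q_0$-almost surely, as one sees by putting weight $\Gamma_0\to\infty$ on $\{\phi>\alpha\}$. Also, a method that is optimal at $\Gamma_0=\Gamma_1=1$ must return the post-distortion oracle. For $\Gamma_0=1$ and $\alpha\le1/2$, Proposition 1 then makes it suboptimal at every $\Gamma_1>1$.

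## 4 Learning from Distorted Samples

We now observe independent i.i.d. samples of sizes $n_0$ and $n_1$ from $Q_0$ and $Q_1$, with empirical measures $\hat Q_0$ and $\hat Q_1$. Fix $\delta\in(0,1)$.

### 4.1 An Umbrella Algorithm

Formula (2) is a threshold rule for a perturbed score. Indeed, if $V$ is uniform on $[0,1]$, then

$$u(x)=\Pr\left\{\frac{r(x)}{1+(\Gamma_1-1)V}>\lambda\right\}.$$

The NP umbrella algorithm of Tong et al. (2018) can therefore be reused.

1. Train any nonnegative estimate $\hat r$ of $r$, leaving out $n$ class 0 observations $X_1,\dots,X_n$, where $(1-a)^n\le\delta$.
2. Draw independent uniforms $V_i$, and sort the scores $T_i=\hat r(X_i)/\{1+(\Gamma_1-1)V_i\}$ in increasing order.
3. Let $k$ be the least index with $\sum_{j=k}^n\binom nj(1-a)^ja^{n-j}\le\delta$.
4. Output $\ell(\hat u)$, where $\hat u(x)=\Pr_V[\hat r(x)/\{1+(\Gamma_1-1)V\}>T_{(k)}]$.

**Proposition 2.** *For any method of training $\hat r$, the output is valid with probability at least $1-\delta$.*

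### 4.2 Rates of Convergence

For a power guarantee, let $\mathcal H$ be a countable class of deterministic classifiers that contains $0$ and has VC dimension at most $d$, where $d\ge1$. Let $\mathcal C$ be its convex hull. Our benchmark is the best pre-distortion power available in $\mathcal C$,

$$b_{\mathcal H}=\sup\{P_1\psi:\ \psi\in\mathcal C,\ P_0\psi\le\alpha\}.$$

Put $L=\log(3/\delta)$ and

$$\varepsilon=C_0\sqrt{\frac{d\log(e/a)+L}{a\,n_0}},$$

where $C_0$ is the universal constant specified in Appendix C. If $\varepsilon>1/4$, let $\hat\phi\equiv\alpha$. Otherwise, choose

$$\hat u\in\arg\max\left\{\hat Q_1\log(1+(\Gamma_1-1)u):\ u\in\mathcal C,\ \hat Q_0u\le(1+4\varepsilon)a\right\}$$

and set $\hat\phi=\ell\big(\hat u/(1+11\varepsilon)\big)$. When $\Gamma_1=1$, the objective is replaced by $\hat Q_1u$. The maximum exists because the restriction of $\mathcal C$ to the sample is a polytope.

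**Theorem 3.** *There is a universal constant $C$ such that, for every population and every $(\Gamma_0,\Gamma_1)$-scheme, with probability at least $1-\delta$,*

$$R_0(\hat\phi)\le\alpha\qquad\text{and}\qquad 1-R_1(\hat\phi)\ge G(b_{\mathcal H})-11\varepsilon-C\,\Gamma_1\sqrt{\frac{d+L}{n_1}}.$$

The type I constraint holds without slack. Mixing $\hat\phi$ with the constant $\alpha$ as in Theorem 2 gives excess type II error $\rho+O(\sqrt{d/n})$ relative to $b_{\mathcal H}$, where $n=\min\{n_0,n_1\}$ and the other parameters are fixed.

Without distortion, Kalan and Kpotufe (2024b) proved a lower bound of order $\sqrt{d/n}$. With distortion, one might hope that the sampling error is absorbed into $\rho$. The next result shows that the two losses can add.

**Theorem 4.** *Suppose $\alpha\le1/(1+\Gamma_0\sqrt{\Gamma_1})$ and $m\Gamma_1>1$. There are constants $c,C>0$, depending only on $(\alpha,\Gamma_0,\Gamma_1)$, such that the following holds whenever $C\log(2n)\le d\le n$.*

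*There is a class $\mathcal H$ of VC dimension at most $d$ on which every learning procedure with $\Pr\{R_0(\hat\phi)>\alpha\}\le1/4$ under all populations and $(\Gamma_0,\Gamma_1)$-schemes satisfies*

$$\Pr\left\{b_{\mathcal H}-P_1\hat\phi\ge\rho+c\sqrt{d/n}\right\}\ge\frac12$$

*under some such population and scheme. The procedure may output any classifier.*

The results of this section are proved in Appendix C.

## 5 Conclusion

The invariance of the NP oracle is the endpoint of an exact trade-off. When distortion depends on content, type I error can still be controlled without estimating any distortion rate, and the curve $G$ gives the unavoidable cost in power. Attaining it requires randomization in general, in the form of a ramp in the likelihood ratio.

The population problem is solved for all $\alpha$, $\Gamma_0$ and $\Gamma_1$, but two questions remain. We have not determined the optimal dependence of the sampling error on these parameters, or its order outside the regime of Theorem 4. Also, a scheme that erases a topic entirely, or injects texts that never occur naturally, has no finite $\Gamma_y$ and is not covered.

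## Appendix A. Proofs of the Population Results

Throughout the appendices, $v(s)=1+(\Gamma_1-1)s$. Thus

$$g_1(s)=\frac{\Gamma_1s}{v(s)},\qquad 1-g_1(s)=\frac{1-s}{v(s)},\qquad g_1'(s)=\frac{\Gamma_1}{v(s)^2}.$$

### A.1 Three Lemmas

**Lemma 1.** *The function $G$ is strictly increasing and $\Gamma_1$-Lipschitz, with $G(0)=0$ and $G(1)=\kappa$. Unless $\Gamma_0=\Gamma_1=1$, we have $G(b)<b$ on $(0,1)$. For each $b\in[0,1]$ there are $s_1,s_2\in[0,1]$ and $p_1,p_2\ge0$ with $p_1+p_2=1$ such that*

$$\sum_ip_i\,g_1(s_i)=b,\qquad\sum_ip_i\,\ell(s_i)=G(b).\tag{6}$$

*Proof.* The function $\ell$ is concave with slopes at most $\alpha/a\le1$, so $\kappa s\le\ell(s)\le s$. Since $g_1^{-1}$ is convex,

$$\kappa g_1^{-1}\le G\le\ell\circ g_1^{-1}.$$

This gives the endpoint values and shows that $G>0$ on $(0,1]$. A convex function that vanishes at $0$ and is positive elsewhere is strictly increasing.

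Next, $G(1)-G(b)\le\kappa\{1-g_1^{-1}(b)\}\le\Gamma_1(1-b)$. By convexity, this bounds all slopes of $G$ by $\Gamma_1$.

On $(0,1)$ we have $g_1^{-1}(b)<b$ if $\Gamma_1>1$, and $\ell(s)<s$ if $\Gamma_0>1$. This gives $G(b)<b$. Finally, (6) is the two-point representation of the convex minorant of a continuous function on a compact interval. ∎

**Lemma 2.** *If $u$ is a classifier with $Q_0u\le a$, then $\ell(u)$ is valid.*

*Proof.* For $w\in[1,\Gamma_0]$ and $s\in[0,1]$,

$$w\{\ell(s)-\alpha\}\le\frac\alpha a(s-a).$$

This follows from (3), using $w\le\Gamma_0$ when $s\ge a$ and $w\ge1$ when $s<a$. Integrating gives $Q_0[w\{\ell(u)-\alpha\}]\le0$ for every weight function $w$ with values in $[1,\Gamma_0]$. ∎

The third lemma turns one inequality under the observed distribution into a comparison under all compatible distributions.

**Lemma 3.** *Let $Q$ be a probability measure, and let $u,\psi$ be classifiers with*

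$$Q\left[\frac{\psi-u}{v(u)}\right]\le0.\tag{7}$$

*Then $P\ell(u)\ge G(P\psi)$ for every $P\in\mathcal B_{\Gamma_1}(Q)$.*

*Proof.* For $s,t\in[0,1]$ and $w\in[1,\Gamma_1]$, we claim that

$$w\{g_1(s)-t\}\ge\frac{\Gamma_1(s-t)}{v(s)}.$$

Both sides are affine in $t$, so it suffices to check the endpoints. At $t=0$ the claim is $wg_1(s)\ge g_1(s)$. At $t=1$ it is $-w(1-s)/v(s)\ge-\Gamma_1(1-s)/v(s)$. Both hold.

Substitute $s=u(x)$, $t=\psi(x)$ and $w=w(x)$, where $dP\propto w\,dQ$, and integrate against $Q$. By (7), we obtain $Pg_1(u)\ge P\psi$. Since $\ell\ge G\circ g_1$ and $G$ is convex and increasing, Jensen's inequality gives

$$P\ell(u)\ge P[G(g_1(u))]\ge G(Pg_1(u))\ge G(P\psi).\qquad∎$$

### A.2 Proof of Theorem 1

**Part (i).** Validity follows from Lemma 2. Let $\psi=\phi^*_\alpha$ be the oracle of a compatible population, so that $Q_0\psi\le a$ by (1). By Lemma 3, it suffices to prove (7) with $Q=Q_1$.

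If $\Gamma_1=1$, then (7) is the optimality of $u$ at level $a$. If $u=\mathbf 1(r>0)$, then $u=1$ holds $Q_1$-almost surely, and (7) is immediate.

In the remaining case, let $f_0,f_1$ be the densities of $Q_0,Q_1$ with respect to $Q_0+Q_1$. By (2), the function $f_1/v(u)-\lambda f_0$ is nonpositive where $u=0$, zero where $0<u<1$, and nonnegative where $u=1$. Its product with $\psi-u$ is therefore nonpositive. Integrating,

$$Q_1\left[\frac{\psi-u}{v(u)}\right]\le\lambda(Q_0\psi-a)\le0.$$

**Part (ii).** Take $p_i$ and $s_i$ from (6). Set $z_i=1$ if $s_i\le a$ and $z_i=\Gamma_0$ otherwise, so that $\ell(s_i)=\alpha+\alpha(s_i-a)/(az_i)$. Define

$$T=\frac1a\sum_{i=1}^2\frac{p_is_i}{z_i},\qquad q_i=\frac{p_i}{z_iT}\quad(i=1,2),\qquad q_0=1-q_1-q_2.$$

Here $T>0$ because $b>0$. We have $q_1s_1+q_2s_2=a$, and hence

$$G(b)=\alpha+\frac{\alpha T}{a}\sum_{i=1}^2q_i(s_i-a)=\alpha(1+Tq_0).\tag{8}$$

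The assumption $G(b)\ge\alpha$ thus gives $q_0\ge0$.

Let $\mathcal X=\{0,1,2\}\times[0,1)$, and call $\{i\}\times[0,1)$ block $i$. Both post-distortion laws are uniform within blocks. The law $Q_0$ gives block $i$ mass $q_i$. The law $Q_1$ gives block $0$ no mass, and gives blocks $i=1,2$ masses proportional to $p_i/v(s_i)$.

For $t\in[0,1)$, let

$$S_t=\{(i,x):\ i\in\{1,2\},\ (x-t)\bmod1<s_i\},$$

and define a compatible population by

$$dP_0^t\propto\{\Gamma_0-(\Gamma_0-1)\mathbf 1_{S_t}\}\,dQ_0,\qquad dP_1^t\propto\{1+(\Gamma_1-1)\mathbf 1_{S_t}\}\,dQ_1.$$

Since $Q_0(S_t)=a$, we have $P_0^t(S_t)=g_0^{-1}(a)=\alpha$. The law $P_1^t$ gives block $i$ mass $p_i$, and $P_1^t(S_t)=\sum_ip_ig_1(s_i)=b$. So the oracle power $b'$ of $(P_0^t,P_1^t)$ is at least $b$. By rotation symmetry, $b'$ does not depend on $t$.

Now let $\phi$ be valid, and let $\bar\phi_i$ be its average over block $i$. Reweight $Q_0$ by $1,z_1,z_2$ on the three blocks. The result is a compatible class 0 law, so

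$$q_0\bar\phi_0+\frac1T\sum_{i=1}^2p_i\bar\phi_i\le\alpha\left(q_0+\frac1T\right).$$

The average of $P_1^t$ over $t$ is uniform within blocks. Together with (8), this yields

$$\int_0^1P_1^t\phi\,dt=\sum_{i=1}^2p_i\bar\phi_i\le\alpha(1+Tq_0)=G(b).$$

Hence $P_1^t\phi\le G(b)$ for some $t$. Applying this to $\phi=\phi^\dagger$ and using part (i) gives $G(b')\le G(b)$. Since $G$ is strictly increasing, $b'=b$. ∎

### A.3 Proof of Theorem 2

Let $\rho'=\max_b[b-\max\{\alpha,G(b)\}]$. Since $G(1)=\kappa>\alpha$ and $b-\alpha$ is increasing, this maximum is attained at a point where $G(b)\ge\alpha$. Theorem 1(ii) gives $\rho\ge\rho'$.

For $\theta\in[0,1]$, the classifier $\theta\phi^\dagger+(1-\theta)\alpha$ is valid. By Theorem 1(i), its excess type II error is at most $\max_bH(\theta,b)$, where

$$H(\theta,b)=b-\theta G(b)-(1-\theta)\alpha.$$

The function $H$ is continuous on $[0,1]^2$, affine in $\theta$ and concave in $b$. The minimax theorem gives $\min_\theta\max_bH=\max_b\min_\theta H=\rho'$. Thus $\rho=\rho'$.

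Now suppose $\alpha\le1/(1+\Gamma_0\sqrt{\Gamma_1})$. This is equivalent to $a\le1/(1+\sqrt{\Gamma_1})$, so $v(a)\le\sqrt{\Gamma_1}$. On $(0,a)$ we then have $g_1'\ge1\ge\ell'$. Consequently, $g_1-\ell$ attains its maximum $M$ at some $s^*\ge a$.

The affine function $b-M$ lies below $\ell\circ g_1^{-1}$, and hence below $G$. It touches both at $b=g_1(s^*)$, where $G(b)=\ell(s^*)\ge\alpha$. Therefore $\rho=M$, and $\theta=1$ attains it.

On $(a,1)$, the derivative of $g_1-\ell$ is $\Gamma_1/v(s)^2-m$. If $m\Gamma_1\le1$, we may take $s^*=1$, and $M=1-\kappa$. Otherwise $v(s^*)=\sqrt{\Gamma_1/m}\in[v(a),\Gamma_1)$, and

$$M=1-\kappa+(1-s^*)\left(m-\frac1{v(s^*)}\right)=1-\kappa+\frac{(\sqrt{m\Gamma_1}-1)^2}{\Gamma_1-1}.$$

Since $1-\kappa=(1-\alpha)(1-\Gamma_0^{-2})$, this proves (5). ∎

## Appendix B. Proof of Proposition 1

Let $\phi$ be the post-distortion oracle and put $s=Q_1\phi$. Since $P_0=Q_0$, we have $Q_1\phi^*_\alpha\le s$. Applying (1) to $\phi^*_\alpha$ and to $1-\phi$, and using concavity,

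$$P_1\phi^*_\alpha-P_1\phi\le g_1(s)+g_1(1-s)-1\le2g_1(1/2)-1=\frac{\Gamma_1-1}{\Gamma_1+1}.$$

For the lower bound, let $Q_0$ be uniform on $[0,1]$ and fix $\eta\in(0,1)$. Let $Q_1$ have density $(1+\eta)/(2\alpha)$ on $[0,\alpha]$ and $(1-\eta)/(2\alpha)$ on $(\alpha,2\alpha]$. The post-distortion oracle is then almost everywhere unique, and it is deterministic.

Let $\mathbf 1_A$ be any valid deterministic classifier. There is a set $S\subset[0,2\alpha]\setminus A$ with $Q_0(S)=\alpha$, and necessarily $Q_1(S)\ge(1-\eta)/2$. Obtain $P_1$ from $Q_1$ by putting weight $\Gamma_1$ on $S$ and weight $1$ elsewhere. The excess type II error of $\mathbf 1_A$ is at least

$$P_1(S)-P_1(A)\ge2P_1(S)-1\ge2g_1\big((1-\eta)/2\big)-1.$$

Letting $\eta\to0$ proves both lower bounds. ∎

## Appendix C. Proofs of the Finite-Sample Results

### C.1 Proof of Proposition 2

Tong et al. (2018) show that if $T,T_1,\dots,T_n$ are i.i.d. real random variables, then $\Pr(T>T_{(k)}\mid T_1,\dots,T_n)$ exceeds $a$ with probability at most $\sum_{j=k}^n\binom nj(1-a)^ja^{n-j}$. Apply this to the perturbed scores, conditionally on $\hat r$. It gives $Q_0\hat u\le a$ with probability at least $1-\delta$. Lemma 2 completes the proof. ∎

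### C.2 Proof of Theorem 3

We take $C\ge1$. If $\varepsilon>1/4$, the constant classifier is valid and the power bound is trivial. So assume $\varepsilon\le1/4$.

**Type I error.** We use the relative approximation theorem of Li et al. (2001). It provides a universal $C_0$ such that, with $\varepsilon$ as in Section 4.2 and with probability at least $1-\delta/3$,

$$|\hat Q_0h-Q_0h|\le\varepsilon(a+\hat Q_0h+Q_0h)\qquad\text{for all }h\in\mathcal H.$$

This is a pair of linear inequalities in $h$, so it extends to $\mathcal C$. On this event, for $h\in\mathcal C$,

$$Q_0h\le a\ \Longrightarrow\ \hat Q_0h\le(1+4\varepsilon)a\ \Longrightarrow\ Q_0h\le(1+11\varepsilon)a.\tag{9}$$

The second implication and Lemma 2 show that $\hat\phi$ is valid.

**Power.** We may assume $\Gamma_1\sqrt{L/n_1}\le1$, since otherwise the bound is trivial. Fix $\psi\in\mathcal C$ with $P_0\psi\le\alpha$ and $b:=P_1\psi\ge b_{\mathcal H}-1/n_1$. By (1) and (9), $\psi$ is feasible for the program defining $\hat u$. The directional derivative of the objective at $\hat u$ toward $\psi$ is therefore nonpositive. This is (7) with $Q=\hat Q_1$ and $u=\hat u$.

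Let $\omega=dP_1/dQ_1$, so that $0<\omega\le\Gamma_1$. Let $k\in[0,\Gamma_1]$ be a subgradient of $G$ at $b$. Apply Lemma 3 to the probability measure proportional to $\omega\,d\hat Q_1$, and bound $G$ below by its supporting line at $b$. This gives

$$\hat Q_1[\omega\{\ell(\hat u)-G(b)\}]\ge\hat Q_1Z,\qquad Z=k\omega(\psi-b).\tag{10}$$

For the right side, note that $Q_1Z=0$ and $|Z|\le\Gamma_1^2$. Since $k(1-b)\le G(1)-G(b)\le1$, we also have

$$Q_1Z^2\le k^2\Gamma_1b(1-b)\le\Gamma_1^2.$$

By Bernstein's inequality, with probability at least $1-\delta/3$,

$$\hat Q_1Z\ge-\Gamma_1\sqrt{2L/n_1}-\Gamma_1^2L/n_1\ge-3\Gamma_1\sqrt{L/n_1}.$$

For the left side, let

$$\Delta=\sup_{u\in\mathcal C}\,(\hat Q_1-Q_1)[\omega\{\ell(u)-G(b)\}].$$

The term $(\hat Q_1-Q_1)[\omega G(b)]$ has mean zero, and each map $s\mapsto\omega(x)\ell(s)$ is $\Gamma_1$-Lipschitz. Symmetrization and coordinatewise contraction (Shalev-Shwartz and Ben-David, 2014, Chapter 26) therefore bound $\mathbb E\Delta$ by $2\Gamma_1$ times the Rademacher complexity of $\mathcal C$. This complexity equals that of $\mathcal H$, which is at most a universal constant times $\sqrt{d/n_1}$ (Boucheron et al., 2005, Section 3).

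The functions defining $\Delta$ take values in $[-\Gamma_1,\Gamma_1]$. By McDiarmid's inequality, with probability at least $1-\delta/3$,

$$\Delta\le C'\Gamma_1\sqrt{(d+L)/n_1}$$

for a universal $C'$. The left side of (10) is at most $P_1\ell(\hat u)-G(b)+\Delta$. On the intersection of the three events,

$$P_1\ell(\hat u)\ge G(b)-(C'+3)\Gamma_1\sqrt{(d+L)/n_1}.$$

Finally, $G(b)\ge G(b_{\mathcal H})-\Gamma_1/n_1$ by Lemma 1, and $\hat\phi\ge\ell(\hat u)-11\varepsilon$ because $\ell$ is 1-Lipschitz. ∎

### C.3 Proof of Theorem 4

Let $s=s^*\in[a,1)$ be the maximizer from Section A.3, so that $\rho=g_1(s)-\ell(s)$. Put

$$q=\frac as,\qquad\sigma^2=\frac{s(1-s)}2,\qquad\eta=\frac{\sigma^2}{2}\sqrt{\frac dn},\qquad\tau=\frac{\eta}{2\Gamma_1}.$$

Let $s'=s$ if $n_1\le n_0$, and $s'=s+\eta$ otherwise. In both cases $s'(1-s')\ge\sigma^2$.

**Construction.** Let $N=2^d$ and $\mathcal X=\{0,1\}^N\cup\{\star\}$. Let $\psi_j$ be the $j$th coordinate on the cube, with $\psi_j(\star)=0$. The class $\mathcal H=\{0,\psi_1,\dots,\psi_N\}$ has fewer than $2^{d+1}$ members, so its VC dimension is at most $d$.

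Let $U$ be the law of independent Bernoulli$(s')$ coordinates. Let $U_{j,x}$ be the same law with the $j$th mean changed to $x$. Define

$$Q_0^j=qU_{j,s}+(1-q)\delta_\star,\qquad Q_1^j=U_{j,s+\eta}.$$

Write $\Pr_j$ for the law of the data and of the procedure's internal randomness under this population. Write $\Pr_\circ$ for the corresponding law under $(qU+(1-q)\delta_\star,\,U)$.

By the choice of $s'$, the laws $\Pr_j$ and $\Pr_\circ$ differ in only one of the two samples, which has size $n$. The $\chi^2$ divergence per observation is at most $\eta^2/\sigma^2\le d/(4n)$. So the likelihood ratio $d\Pr_j/d\Pr_\circ$ has second moment at most $e^{d/4}$ under $\Pr_\circ$.

**The procedure misses some coordinate.** The map $x\mapsto U_{j,x}\hat\phi$ is affine. Call its slope $D_j$. Under $U$, the covariance of $\hat\phi$ and $\psi_j$ is $s'(1-s')D_j$. Bessel's inequality gives

$$\sigma^2\sum_jD_j^2\le\operatorname{Var}_U(\hat\phi)\le\frac14.$$

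Thus at most $1/(4\sigma^2\tau^2)\le4\Gamma_1^2n/\sigma^6$ indices have $|D_j|>\tau$. Averaging over $j$, we find an index with

$$\Pr\nolimits_\circ(|D_j|>\tau)\le2^{-d}\cdot4\Gamma_1^2n/\sigma^6.$$

Fix this $j$. By the Cauchy-Schwarz inequality,

$$\Pr\nolimits_j(|D_j|>\tau)^2\le e^{d/4}\,2^{-d}\cdot4\Gamma_1^2n/\sigma^6\le\frac1{16},$$

provided $d\ge C\log(2n)$ with $C$ large enough.

**The type I constraint limits power.** Putting weight $\Gamma_0$ on the cube shows that $g_0(q)U_{j,s}+\{1-g_0(q)\}\delta_\star$ is compatible with $Q_0^j$. The procedure must control type I error under this law. Hence, with $\Pr_j$-probability at least $3/4$,

$$U_{j,s}\hat\phi\le\frac{\alpha}{g_0(q)}=\alpha\left(1-\frac1{\Gamma_0}\right)+ms=\ell(s).$$

Now consider another compatible population, which generates data with the same law:

$$dP_0\propto\{\Gamma_0-(\Gamma_0-1)\psi_j\}\,dQ_0^j,\qquad P_1=U_{j,\,g_1(s+\eta)}.$$

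Since $Q_0^j\psi_j=a$, we have $P_0\psi_j=\alpha$. Using $g_1'\ge1/\Gamma_1$,

$$b_{\mathcal H}\ge P_1\psi_j=g_1(s+\eta)\ge g_1(s)+2\tau.$$

On the other hand, with probability at least $1/2$,

$$P_1\hat\phi\le U_{j,s}\hat\phi+|D_j|\le\ell(s)+\tau.$$

On that event $b_{\mathcal H}-P_1\hat\phi\ge\rho+\tau$, which proves the theorem with $c=\sigma^2/(4\Gamma_1)$. ∎
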